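# Private graphon estimation without sum-of-squares

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Ding, d'Orsi, Hua, Liu and Steurer showed that stochastic block models and graphons can be estimated under pure node differential privacy in polynomial time, for any fixed number $k$ of blocks. Their proof uses poly($k$) levels of the sum-of-squares hierarchy and a convergence theorem obtained by reweighting pseudo-distributions. We give a short proof that uses no sum-of-squares. We relax a partition of the vertices to an ordinary coupling of $25k^3$ random vertices with $25k^3$ random labels. König's matching theorem shows that this relaxation loses at most a factor of 2 in squared distance. We obtain the same error bounds in time $n^{O(k^3)}$, without the two side conditions of the original theorem.

## 1. Introduction

### The theorem

Two graphs on $[n]$ are *adjacent* if they differ only in edges at one vertex. A randomized algorithm is *$\varepsilon$-node-private* if the probability of each set of outputs changes by a factor of at most $e^\varepsilon$ between adjacent graphs.

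Call a map $\phi$ from $[n]$ or $[0,1]$ to $[k]$ *balanced* if its $k$ fibres have equal size or measure. For a $k\times k$ matrix $B$, write $B^\phi(x,y)=B(\phi(x),\phi(y))$. Define

$$\delta_2(B,B')=\inf_{\phi,\phi':[0,1]\to[k]\text{ balanced}}\|B^\phi-B'^{\phi'}\|_{L^2}.$$

A *graphon* is a bounded, symmetric, nonnegative measurable function on $[0,1]^2$. The same formula, with measure-preserving maps $[0,1]\to[0,1]$, defines the usual pseudometric $\delta_2$ on graphons [12]. We identify a matrix with its step graphon, and put

$$\mathrm{app}_k(W)=\inf_{B,\ \phi\text{ balanced}}\|W-B^\phi\|_{L^2}.$$

We consider two random graph models. Both have an unknown density $\rho\in(0,1]$, and we write $d=\rho n$. All edge probabilities are assumed to be at most 1.

* **Block model.** Here $k$ divides $n$, and $B_0\in[0,R]^{k\times k}$ is symmetric with average entry 1. Choose a random balanced $\sigma:[n]\to[k]$. Join each pair $u\ne v$ independently with probability $\rho B_0^\sigma(u,v)$.
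* **Graphon model.** Here $W$ is a graphon with $W\le R$ and $\int W=1$. Choose independent uniform $\omega_1,\dots,\omega_n\in[0,1]$. Join each pair $u\neq v$ independently with probability $\rho W(\omega_u,\omega_v)$.

Throughout, $\lesssim$ and $O(\cdot)$ hide only absolute constants.

**Theorem 1.** *Let $n\ge2$, $k\ge1$, $R\ge1$ and $\varepsilon>0$. There is an $\varepsilon$-node-private algorithm that, given these parameters and a graph on $[n]$, runs in time $n^{O(k^3)}$ and outputs a symmetric $\hat B\in[0,R]^{k\times k}$ with the following guarantees. Put*

$$\mathcal E=\frac{Rk}{d}+\frac{R^2k^2\log n}{\varepsilon n}.$$

*(a) In the block model, $\delta_2^2(\hat B,B_0)\lesssim\mathcal E$ with probability at least $1-d^{-100}-7/n$.*

*(b) In the graphon model, $\mathbb E\,\delta_2^2(\hat B,W)\lesssim\mathcal E+R^2\sqrt{k/n}+\mathrm{app}_k(W)^2$.*

As usual, the running time omits a polynomial in the bit lengths of $R$ and $\varepsilon$, and we allow sampling from an explicitly listed distribution.

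### Previous results

Borgs, Chayes and Smith [2] gave the first node-private graphon estimator. It applies the exponential mechanism to a Lipschitz extension of the least-squares score. Borgs, Chayes, Smith and Zadik [3] improved the error bound. These algorithms take time exponential in $n$, because the score is a maximum over partitions of the vertices.

The best known polynomial-time result is due to Chen, Ding, d'Orsi, Hua, Liu and Steurer [4, Theorems 1.2 and 1.3]. It is Theorem 1 with running time $n^{\mathrm{poly}(k)}$, failure probability $d^{-100}+O(R/n)$, and the extra hypotheses

$$R\le\sqrt{n\varepsilon/\mathrm{polylog}\,n},\qquad \varepsilon^4n^2\ge\mathrm{polylog}\,n.$$

Luo and Gao [13] give evidence that the term $k/d$ is essentially optimal for efficient algorithms, even without privacy.

I know of no other proof of the theorem of [4]. Later work on node privacy treats the edge density, again by sum-of-squares [5], and the different problem of recovering vertex labels [10, 14, 15].

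### What is new

The contribution is a simpler proof, which also removes the two extra hypotheses. Its key step is Lemma 2: a constant number of random points determines the distance between two balanced block matrices up to a constant *factor*. The table shows what replaces each part of the earlier proof.

| In [4] | Here |
|---|---|
| Pseudo-distributions of level $k^{10}$ | Couplings of two uniform distributions |
| Multiplicative convergence of sum-of-squares over the Birkhoff polytope, using the reweighting theorem of [1] | König's theorem and the variance of a binomial (Lemma 2) |
| Sum-of-squares proofs of identifiability and of a spectral Hölder inequality | The standard nuclear-norm argument (Lemmas 3 and 4) |
| Lipschitz extensions simulated within sum-of-squares | Zeroing a row and a column of a flow |
| A two-stage density estimator that calls the algorithm of [18] | The same flow and the same exponential mechanism |

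Several ingredients are borrowed. The least-squares score comes from [2], and its analysis through the spectral norm of a pruned graph follows [4]. Truncating degrees by a flow is due to Kasiviswanathan, Nissim, Raskhodnikova and Smith [9]; a weighted version appears in dual form in [15]. Lemma 3 is the argument of Recht, Fazel and Parrilo [17].

Describing a kernel by its random finite submatrices is classical in the theory of graph limits [12]. Xu and Wu [19] compare optimal transport between such submatrices with the Gromov–Wasserstein distance, up to a sampling error. An additive sampling error would force our sample size to grow with $d$, which is why we need the multiplicative Lemma 2.

We use no lemma of [4]. Beyond textbook facts, the only result we quote is a spectral bound for sparse random graphs. The proof in [4] quotes a bound of the same kind.

## 2. Notation and standard facts

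All matrix norms are normalized. For $q\times q$ matrices, put

$$\langle X,Y\rangle=\frac1{q^2}\sum_{u,v}X_{uv}Y_{uv},\qquad \|X\|_2^2=\langle X,X\rangle,\qquad \|X\|_1=\frac1{q^2}\sum_{u,v}|X_{uv}|.$$

Let $\|X\|_{\rm op}$ be the largest singular value divided by $q$, and let $\|X\|_*$ be the sum of the singular values divided by $q$. Then

$$\langle X,Y\rangle\le\|X\|_*\|Y\|_{\rm op},\qquad \|X\|_*\le\sqrt{\operatorname{rank}X}\,\|X\|_2.$$

Matrix inequalities are entrywise, and $\odot$ is the entrywise product. A *line* of a matrix is a row or a column. We write $A$ for the adjacency matrix of the input graph.

If $Z$ is binomial with parameters $q$ and $1/k$, then

$$\mathbb E(Z-q/k)_+=\tfrac12\,\mathbb E|Z-q/k|\le\tfrac12\sqrt{q/k}.\tag{1}$$

**König's theorem.** If the support of a $k\times k$ matrix does not contain the support of a permutation matrix, then it is covered by $k-1$ lines.

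**The exponential mechanism** [16; 6, §3.4]. Let $s$ be a score on a fixed finite set $\Omega$. Suppose it has *sensitivity* $\kappa$, meaning that each of its values changes by at most $\kappa$ between adjacent graphs. Compute $s$ deterministically to within $\kappa/(2+2\varepsilon)$. The computed score $\tilde s$ has sensitivity $2\kappa$. Sampling from $\Omega$ with probability proportional to $\exp(\varepsilon\tilde s/(8\kappa))$ is therefore $\varepsilon/2$-node-private. With probability at least $1-1/n$,

$$\max s-s(\text{output})\lesssim\frac{\kappa\log(n|\Omega|)}{\varepsilon}.\tag{2}$$

**The spectral bound** (Le, Levina and Vershynin [11, Theorem 2.1], extending Feige and Ofek [7]). There is an absolute constant $C_0$ with the following property. Let a graph on $[n]$ have independent edges, each of probability at most $D/n$. With probability at least $1-1/n$, the following holds for every set of at most $10n/D$ vertices. If deleting all edges at these vertices leaves a graph $A'$ of maximum degree at most $4D$, then

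$$\|A'-\mathbb EA\|_{\rm op}\le C_0\sqrt D/n.\tag{3}$$

## 3. The sampling lemma

Fix $t=25k^3$. Let $(I,J)$ be a uniformly random ordered pair of distinct elements of $[t]$, independent of everything else.

**Lemma 2.** *Let $z$ and $y$ each be uniformly distributed on $[k]^t$, with an arbitrary joint distribution. For all $k\times k$ matrices $B,B'$,*

$$\mathbb E\big(B(z_I,z_J)-B'(y_I,y_J)\big)^2\ \ge\ \tfrac12\,\delta_2^2(B,B').$$

The table of joint counts of $z$ and $y$ has nearly equal line sums. We make them exactly equal by only *removing* mass. Since all costs are nonnegative, this creates no additive error.

*Proof.* First fix $z$ and $y$. For a cell $\alpha\in[k]^2$, let $N_\alpha$ be the number of indices $i$ with $(z_i,y_i)=\alpha$. Define the total excess

$$\xi=\sum_{\text{lines }L\text{ of }N}\big(\operatorname{sum}(L)-t/k\big)_+ .$$

Start with the matrix with entries $(N_\alpha-1)_+$, whose total is at least $t-k^2$. Subtract permutation matrices from it for as long as it can be kept nonnegative. Let $m$ be the number subtracted and $S$ their sum. Every line of $S$ sums to $m$.

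The remainder has total at least $t-k^2-km$. By König's theorem it is supported on $k-1$ lines. On each line, its sum is at most that of $N$ minus $m$. Hence

$$t-k^2-km\le(k-1)(t/k-m)+\xi,\qquad\text{that is,}\qquad m\ge t/k-k^2-\xi.\tag{4}$$

For cells $\alpha=(a,a')$ and $\beta=(b,b')$, put $w_{\alpha\beta}=(B(a,b)-B'(a',b'))^2$. If $m>0$, cut $[0,1]$ into intervals of lengths $S_\alpha/(km)$, and let $(\phi,\phi')$ take the value $\alpha$ on the interval indexed by $\alpha$. Both maps are balanced, so

$$\sum_{\alpha,\beta}w_{\alpha\beta}S_\alpha S_\beta=(km)^2\,\|B^\phi-B'^{\phi'}\|_{L^2}^2\ge(km)^2\,\delta_2^2(B,B').$$

The resulting inequality is trivial if $m=0$.

The number of pairs $i\ne j$ with $(z_i,y_i)=\alpha$ and $(z_j,y_j)=\beta$ is $N_\alpha(N_\beta-\mathbf 1_{\alpha=\beta})$. This is at least $S_\alpha S_\beta$, because $S_\alpha\le(N_\alpha-1)_+$. Therefore

$$\frac1{t(t-1)}\sum_{i\ne j}\big(B(z_i,z_j)-B'(y_i,y_j)\big)^2\ge\Big(\frac{km}t\Big)^2\delta_2^2(B,B').$$

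Now take expectations. Whatever the joint distribution of $z$ and $y$, each of the $2k$ line sums of $N$ is binomial with parameters $t$ and $1/k$. By (1), $\mathbb E\xi\le\sqrt{kt}=5k^2$. By (4), $\mathbb Em\ge19k^2$. Thus $\mathbb E(km/t)^2\ge(19/25)^2>1/2$. ∎

## 4. The algorithm

We may assume that $k$ divides $n$, which needs justification only in the graphon model. There, if $k>n$, output the zero matrix, whose squared error is at most $R\le R^2\sqrt{k/n}$. Otherwise discard $n\bmod k$ random vertices. This preserves privacy and the model, and reduces $n$ and $d$ by a factor of at most 2.

### Relaxed block matrices

Let $\gamma$ be a *coupling*: a joint distribution of a uniform $x\in[n]^t$ and a uniform $z\in[k]^t$. Think of $z_i$ as the label given to the vertex $x_i$. For $B\in[0,R]^{k\times k}$, define a matrix $M_\gamma\in[0,R]^{n\times n}$ by

$$M_\gamma(u,v)=\mathbb E_\gamma\big[B(z_I,z_J)\ \big|\ x_I=u,\ x_J=v\big].$$

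Let $K_B$ be the set of all these matrices. The conditioning event always has probability $n^{-2}$, so $M_\gamma$ is linear in $\gamma$. For every balanced $\sigma:[n]\to[k]$, the coupling $z_i=\sigma(x_i)$ shows that $B^\sigma\in K_B$.

### Truncated sums

For a nonnegative $n\times n$ matrix $X$ and $c>0$, define the flow value

$$f_c(X)=\max\big\{\|F\|_1:\ 0\le F\le X,\ \text{every line sum of $F$ is at most }cn\big\}.$$

It has three properties.

* **(F1)** $f_c(X)\le\|X\|_1$, with equality if all line sums of $X$ are at most $cn$.
* **(F2)** $f_c$ is nondecreasing in $X$.
* **(F3)** Changing one row and one column of $X$ changes $f_c(X)$ by at most $2c/n$.

The first two are immediate. For the third, zero out that row and column of an optimal $F$. The result is feasible for both matrices, and its value has dropped by at most $2c/n$.

### The two steps

Let $\mathcal B$ be the set of symmetric $k\times k$ matrices $B$ with entries in $\{0,R/n,2R/n,\dots,R\}$ and with $\|B\|_1\le1$. Then $|\mathcal B|\le(n+1)^{k^2}$.

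> **Step 1.** Choose $\hat\rho\in\{1/n^2,2/n^2,\dots,1\}$ by the exponential mechanism with score $r\mapsto-|f_{8R}(A/r)-1|$. Put $Y=A/\hat\rho$ and $\lambda=2C_0\sqrt{R/(n\hat\rho)}$.
>
> **Step 2.** Output $\hat B\in\mathcal B$, chosen by the exponential mechanism with score
> $$s(B)=\max_{M\in K_B}\Big\{2f_{8R^2}(M\odot Y)-\|B\|_2^2-2\lambda\|M\|_*\Big\}.$$

**Privacy.** By (F3), the first score has sensitivity $16R/n$. For fixed $\hat\rho$ and $M$, the expression in braces has sensitivity $32R^2/n$. So does its maximum $s(B)$, because $K_B$ does not depend on the graph. We run the two mechanisms with these values of $\kappa$. By composition, the algorithm is $\varepsilon$-node-private on all graphs. Both scores are invariant under relabelling vertices, so the same holds if adjacency is defined up to isomorphism, as in [4].

**Running time.** The number $s(B)$ is the maximum of

$$2\|F\|_1-\|B\|_2^2-2\lambda\|M_\gamma\|_*$$

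over an explicit nonempty polytope in the $(nk)^t+n^2$ variables $(\gamma,F)$. Since $F\ge0$, the term $\|F\|_1$ is linear, so the objective is concave and Lipschitz. The ellipsoid method [8] computes its maximum to the required accuracy in time $n^{O(k^3)}$. We do this $|\mathcal B|=n^{O(k^2)}$ times. Step 1 solves $n^2$ linear programs of polynomial size.

## 5. A high score implies a small error

This section is deterministic.

**Lemma 3.** *Let $M,M'$ be $n\times n$ matrices, with $M'$ symmetric of rank at most $k$. Then $U=M-M'$ satisfies*

$$\|U\|_*\le\|M\|_*-\|M'\|_*+\sqrt{8k}\,\|U\|_2.$$

*Proof.* Let $\Pi$ be the orthogonal projection onto the kernel of $M'$, and put

$$V=U-\Pi U\Pi=(\mathrm{Id}-\Pi)U+\Pi U(\mathrm{Id}-\Pi).$$

The matrix $V$ has rank at most $2k$ and is orthogonal to $\Pi U\Pi$. Hence $\|V\|_*\le\sqrt{2k}\,\|U\|_2$. The matrices $M'$ and $\Pi U\Pi$ have orthogonal row spaces and orthogonal column spaces, so their nuclear norms add. Since $M=M'+\Pi U\Pi+V$,

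$$\|M\|_*\ge\|M'\|_*+\|\Pi U\Pi\|_*-\|V\|_*\ge\|M'\|_*+\|U\|_*-2\|V\|_*.\qquad∎$$

**Lemma 4.** *Suppose that $0\le Y'\le Y$, that all line sums of $Y'$ are at most $8Rn$, and that $\|Y'-P\|_{\rm op}\le\lambda$ for some matrix $P$. Then for all $B,B'\in\mathcal B$ and every balanced $\sigma:[n]\to[k]$,*

$$\tfrac14\delta_2^2(B,B')\le s(B')-s(B)+32k\lambda^2+4\|P-B'^\sigma\|_2^2+2R\|Y-Y'\|_1.$$

*Proof.* Let $M=M_\gamma\in K_B$ attain $s(B)$. Put $M'=B'^\sigma$ and $U=M-M'$, and define $\Delta\ge0$ by

$$\Delta^2=\mathbb E_\gamma\big(B(z_I,z_J)-M'(x_I,x_J)\big)^2.$$

We have

$$\Delta^2\ge\tfrac12\delta_2^2(B,B'),\qquad \Delta\ge\|U\|_2,\qquad \Delta^2=\|B\|_2^2-\|B'\|_2^2-2\langle U,M'\rangle.\tag{5}$$

The first statement is Lemma 2 with $y_i=\sigma(x_i)$. The second is Jensen's inequality, conditionally on $(x_I,x_J)$. For the third, expand the square to get $\|B\|_2^2-2\langle M,M'\rangle+\|M'\|_2^2$, and use $\|M'\|_2=\|B'\|_2$.

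By (F1) and $0\le M\le R$,

$$s(B)\le2\langle M,Y'\rangle+2R\|Y-Y'\|_1-\|B\|_2^2-2\lambda\|M\|_*.$$

On the other hand, $M'\in K_{B'}$, and the line sums of $M'\odot Y'$ are at most $8R^2n$. By (F2) and (F1),

$$s(B')\ge2\langle M',Y'\rangle-\|B'\|_2^2-2\lambda\|M'\|_*.$$

Subtracting and using the identity in (5) gives

$$s(B)-s(B')\le-\Delta^2+2\langle U,Y'-M'\rangle-2\lambda\big(\|M\|_*-\|M'\|_*\big)+2R\|Y-Y'\|_1.$$

Put $h=\sqrt{8k}\,\lambda+\|P-M'\|_2$. Write $Y'-M'=(Y'-P)+(P-M')$. By Lemma 3 and $\|U\|_2\le\Delta$,

$$\langle U,Y'-M'\rangle\le\lambda\|U\|_*+\|U\|_2\|P-M'\|_2\le\lambda\big(\|M\|_*-\|M'\|_*\big)+h\Delta.$$

The nuclear norms cancel, leaving

$$s(B)-s(B')-2R\|Y-Y'\|_1\le-\Delta^2+2h\Delta\le-\tfrac12\Delta^2+2h^2.$$

Finally, $\frac12\Delta^2\ge\frac14\delta_2^2(B,B')$ by (5), and $2h^2\le32k\lambda^2+4\|P-M'\|_2^2$. ∎

## 6. Graphs with independent edges

One statement covers both models.

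**Proposition 5.** *Let $H\in[0,R]^{n\times n}$ be symmetric with zero diagonal. Let the input graph have independent edges with $\mathbb EA=\rho H$, where $0<\rho\le1$. Let $B_0\in[0,R]^{k\times k}$ be symmetric with $\|B_0\|_1=1$, and let $\sigma:[n]\to[k]$ be balanced. Then $\delta_2^2(\hat B,B_0)\le2R$ always, and with probability at least $1-e^{-d}-7/n$,*

$$\delta_2^2(\hat B,B_0)\lesssim\mathcal E+\|H-B_0^\sigma\|_2^2+R\big(\|H\|_1-1\big)^2.\tag{6}$$

*Proof.* Both $\hat B$ and $B_0$ have entries in $[0,R]$ with average at most 1. Hence $\delta_2^2(\hat B,B_0)\le\|\hat B\|_2^2+\|B_0\|_2^2\le2R$.

Put

$$\eta=\big|\|H\|_1-1\big|+\frac3{\sqrt d}+\frac{C_1R\log n}{\varepsilon n},$$

where the absolute constant $C_1$ is chosen so that the last term bounds the loss (2) in Step 1. If $\eta>1/12$, the right side of (6) is at least a constant times $R$, and we are done. So assume $\eta\le1/12$. In particular, $d\ge4$ and $\|H\|_1\le2$.

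**The graph.** Put $D=Rd$. Call a vertex *heavy* if its degree exceeds $4D$. Let $T$ be the sum of the degrees of the heavy vertices, and obtain $A'$ from $A$ by deleting all edges at heavy vertices. The matrix $A'$ is used only in the analysis.

Each degree is a sum of independent Bernoulli variables with total mean at most $D$, so $\mathbb Ee^{\deg u}\le e^{2D}$. Also $j\le4De^{j-4D}$ for all $j>4D$. Hence

$$\mathbb ET\le4Dne^{-2D}\le ne^{-d}.$$

By Markov's inequality, $T\le n$ except with probability $e^{-d}$. In that case $\|A-A'\|_1\le2/n$, and at most $n/(4D)$ vertices are heavy, so the spectral bound (3) applies.

The variable $\|A\|_1/\rho$ has mean $\|H\|_1$ and variance at most $2\|H\|_1/(dn)\le4/(dn)$. By Chebyshev's inequality, it is within $1/\sqrt d$ of its mean except with probability $4/n$. Passing from $A$ to $A'$ changes it by at most $2/d$ when $T\le n$.

Altogether, with probability at least $1-e^{-d}-5/n$,

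$$\|A-A'\|_1\le\frac2n,\qquad \|A'-\rho H\|_{\rm op}\le\frac{C_0\sqrt{Rd}}n,\qquad (1-\eta)\rho\le\|A'\|_1\le\|A\|_1\le(1+\eta)\rho.\tag{7}$$

Assume (7), and assume that (2) holds in both steps of the algorithm. The latter fails with probability at most $2/n$.

**Step 1.** The function $g(r)=f_{8R}(A/r)$ is nonincreasing by (F2). For real $r\ge\rho/2$, the line sums of $A'/r$ are at most $8Rn$. So $\|A'\|_1/r\le g(r)\le\|A\|_1/r$, and (7) gives

$$|g(r)-\rho/r|\le\eta\rho/r\qquad\text{for }r\ge\rho/2.\tag{8}$$

The grid point $r_0=\lceil\rho n^2\rceil/n^2$ satisfies $1-\eta\le1-\frac1{dn}\le\rho/r_0\le1$. Thus $|g(r_0)-1|\le2\eta$, and (2) gives

$$|g(\hat\rho)-1|\le3\eta\le\tfrac14.$$

By (8), $g(\rho/2)\ge2(1-\eta)>5/4$, so monotonicity forces $\hat\rho>\rho/2$. Put $\theta=\rho/\hat\rho$. Then $\theta<2$, and (8) at $r=\hat\rho$ gives $|\theta-1|\le5\eta$.

**Step 2.** Round the entries of $B_0$ down to multiples of $R/n$. This gives $B'\in\mathcal B$ with

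$$\|B_0-B'\|_2^2\le\frac Rn\|B_0\|_1\le\frac Rd.$$

We apply Lemma 4 with $B=\hat B$, $Y'=A'/\hat\rho$ and $P=\theta H$. The line sums of $Y'$ are at most $8Rn$, and by (7),

$$\|Y'-P\|_{\rm op}\le C_0\sqrt{\theta R/(n\hat\rho)}\le\lambda.$$

So the hypotheses of the lemma hold. The terms in its conclusion satisfy

$$s(B')-s(\hat B)\lesssim\frac{R^2k^2\log n}{\varepsilon n},\qquad \lambda^2\lesssim\frac Rd,\qquad \|Y-Y'\|_1\le\frac4d,$$

and, since $\|H\|_2^2\le R\|H\|_1\le2R$,

$$\|P-B'^\sigma\|_2\le5\eta\sqrt{2R}+\|H-B_0^\sigma\|_2+\sqrt{R/d}.$$

Together with $\delta_2(B',B_0)\le\sqrt{R/d}$, this yields

$$\delta_2^2(\hat B,B_0)\lesssim\mathcal E+\|H-B_0^\sigma\|_2^2+R\eta^2.$$

The last summand of $\eta$ is at most 1, so it bounds its own square. Therefore $R\eta^2\lesssim R(\|H\|_1-1)^2+\mathcal E$, which proves (6). ∎

## 7. Proof of Theorem 1

Privacy and running time were proved in Section 4.

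**(a)** Condition on $\sigma$, and let $H$ be $B_0^\sigma$ with its diagonal set to zero. Then

$$1-\|H\|_1=\|H-B_0^\sigma\|_1=\frac{\operatorname{tr}B_0}{nk}\le\frac kn\le1.$$

So each of the last two terms of (6) is at most $Rk/n\le Rk/d$. Proposition 5 gives the claimed bound with probability at least $1-e^{-d}-7/n$. For $d\ge1000$ we have $e^{-d}\le d^{-100}$. For $d<1000$ the bound always holds, because $\delta_2^2(\hat B,B_0)\le2R\lesssim R/d$.

**(b)** Fix a balanced $\phi:[0,1]\to[k]$, and let $B_0$ be the matrix of averages of $W$ over the blocks of $\phi$. This matrix minimizes $\|W-B^\phi\|_{L^2}$ over all $B$; call the minimum $a$. It is symmetric, has entries in $[0,R]$ with average 1, and satisfies $\delta_2(B_0,W)\le a$.

Put $H_{uv}=W(\omega_u,\omega_v)$ for $u\ne v$, and $H_{uu}=0$. We bound the expectations of the last two terms of (6).

Give vertex $u$ the label $\phi(\omega_u)$, and let $n_b$ be the number of vertices with label $b$. Changing $\ell=\sum_b(n_b-n/k)_+$ labels produces a balanced map $\sigma$. By (1), $\mathbb E\ell\le\frac12\sqrt{kn}$. All but at most $n+2n\ell$ entries of $H-B_0^\sigma$ equal $(W-B_0^\phi)(\omega_u,\omega_v)$ with $u\ne v$. The remaining entries have absolute value at most $R$. Hence

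$$\mathbb E\|H-B_0^\sigma\|_2^2\le a^2+2R^2\sqrt{k/n}.$$

Next, $\|H\|_1=n^{-2}\sum_{u\ne v}H_{uv}$ has mean $1-1/n$. Each $H_{uv}$ has second moment at most $R$, and is uncorrelated with all but at most $4n$ of the summands. So the variance of $\|H\|_1$ is at most $4R/n$, and

$$\mathbb E\,R\big(\|H\|_1-1\big)^2\le5R^2/n.$$

Apply Proposition 5 conditionally on $\omega_1,\dots,\omega_n$, and take expectations. The failure event contributes at most $2R(e^{-d}+7/n)\lesssim R/d$. By the triangle inequality,

$$\mathbb E\,\delta_2^2(\hat B,W)\le2\,\mathbb E\,\delta_2^2(\hat B,B_0)+2a^2\lesssim\mathcal E+R^2\sqrt{k/n}+a^2.$$

The algorithm does not depend on $\phi$. Taking the infimum over $\phi$ replaces $a$ by $\mathrm{app}_k(W)$. ∎

## References

1. B. Barak, P. Kothari, D. Steurer. Quantum entanglement, sum of squares, and the log rank conjecture. STOC 2017.
2. C. Borgs, J. Chayes, A. Smith. Private graphon estimation for sparse graphs. NeurIPS 2015. arXiv:1506.06162.
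3. C. Borgs, J. Chayes, A. Smith, I. Zadik. Revealing network structure, confidentially: improved rates for node-private graphon estimation. FOCS 2018. arXiv:1810.02183.
4. H. Chen, J. Ding, T. d'Orsi, Y. Hua, C.-H. Liu, D. Steurer. Private graphon estimation via sum-of-squares. STOC 2024. arXiv:2403.12213.
5. H. Chen, J. Ding, Y. Hua, D. Steurer. Private edge density estimation for random graphs: optimal, efficient and robust. arXiv:2405.16663, 2024.
6. C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy.* Now Publishers, 2014.
7. U. Feige, E. Ofek. Spectral techniques applied to sparse random graphs. *Random Structures & Algorithms* 27, 2005.
8. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
9. S. Kasiviswanathan, K. Nissim, S. Raskhodnikova, A. Smith. Analyzing graphs with node differential privacy. TCC 2013.
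10. O. Klopp, I. Zadik. Node-private community detection in stochastic block models. arXiv:2604.09078, 2026.
11. C. M. Le, E. Levina, R. Vershynin. Concentration and regularization of random graphs. *Random Structures & Algorithms* 51, 2017. arXiv:1506.00669.
12. L. Lovász. *Large Networks and Graph Limits.* AMS, 2012.
13. Y. Luo, C. Gao. Computational lower bounds for graphon estimation via low-degree polynomials. arXiv:2308.15728, 2023.
14. L. Marchis, E. D'souza, T. Flídr, P.-L. Loh. Node-private community estimation in stochastic block models: tractable algorithms and lower bounds. arXiv:2605.15943, 2026.
15. L. Marchis, O. Klopp, P.-L. Loh, I. Zadik. Near-optimal node-private community estimation in polynomial-time. arXiv:2607.09441, 2026.
16. F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
17. B. Recht, M. Fazel, P. Parrilo. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. *SIAM Review* 52, 2010.
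18. A. Sealfon, J. Ullman. Efficiently estimating Erdős–Rényi graphs with node differential privacy. NeurIPS 2019. arXiv:1905.10477.
19. A. Xu, T. Wu. Distance-matrix Wasserstein statistics for scalable Gromov–Wasserstein learning. arXiv:2605.14981, 2026.
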